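\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem*{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\cinf}{C^\infty}
\newcommand{\ccinf}{C_c^\infty}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sph}{S^{n-1}}

\title{Injectivity and stability of generalized Radon \\ transforms without the global Bolker condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,g)$ be a smooth compact Riemannian manifold with boundary. We consider weighted Radon transforms over the level sets of a defining function, allowing arbitrary conjugate points. We determine exactly when such a transform and all nearby ones are stably invertible: it must be injective, and at each covector one of two explicit series, summed over chains of conjugate points, must converge. The stability theorem of Homan and Zhou, which excludes conjugate points, extends to all weights precisely when all chains are finite. We also show that injectivity is generic without any assumption on conjugate points or analyticity, while stability is not.
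\end{abstract}

\section{Introduction}

Let $(M,g)$ be a smooth compact Riemannian manifold with boundary, of dimension $n\ge2$, contained in the interior of a slightly larger compact manifold $M_1$. A defining function $\varphi(x,\theta)$ in the sense of Beylkin \cite{Be} and a smooth nonvanishing weight $w$ determine the generalized Radon transform
\[
 Rf(s,\theta)=\int_{\{\varphi(\cdot,\theta)=s\}} w(x,\theta)f(x)\,dS(x),\qquad (s,\theta)\in\Sigma=\R\times\sph .
\]
We call $R$, or the pair $(\varphi,w)$, \emph{stable} if
\begin{equation}\label{stable}
 \|f\|_{L^2(M)}\le C\|Rf\|_{H^{(n-1)/2}(\Sigma)}\qquad\text{for all } f\in L^2(M).
\end{equation}

The usual hypothesis in this subject is the global Bolker condition, which forbids conjugate points. It makes $N=R^*R$ an elliptic pseudodifferential operator \cite{GS}. Injectivity can still fail \cite{Bo}, but it holds for analytic data \cite{BQ,HZ,MST}. Following the work of Frigyik, Stefanov and Uhlmann on curves \cite{FSU}, Homan and Zhou \cite[Theorem 2]{HZ} proved that if $R$ is injective and satisfies the global Bolker condition, then
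\begin{equation}\label{normal}
 \|f\|_{L^2(M)}\le C\|Nf\|_{H^{n-1}(M_1)}
\end{equation}
holds for all pairs in a $C^K$ neighborhood of $(\varphi,w)$, for some large $K$. They deduced that on an analytic manifold a generic pair satisfying that condition is injective and stable.

At conjugate points singularities can cancel. For geodesics on a surface, Monard, Stefanov and Uhlmann \cite{MSU} showed that two conjugate singularities can be separated when a $2\times2$ determinant of weights is nonzero, and that three cannot; see also \cite{HMS,Zh2}. In radar imaging \cite{SU} and for broken rays in the plane \cite{Zh1}, a singularity generates a sequence of mirror points, and it can be recovered if the sequence leaves the support of $f$. Our chains are modeled on these sequences. For operators generated by an amenable action of a group of quantized canonical transformations, the Fredholm property follows from the invertibility of operators on the orbits \cite{SSS}, and the trees of Section 5 play a similar role. Which weights allow conjugate branches to be separated stably is asked in the recent survey \cite[Q3]{JR}.

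We remove the global Bolker condition from the results of \cite{HZ} on genericity and stability. Spaces of smooth data carry the $\cinf$ topology unless another is named.

\begin{theorem}\label{generic}
The transform $R$ is injective on $L^2(M)$ for a residual set of pairs. The same is true for a residual set of $\varphi$ when $w$ is fixed, and for a residual set of $w$ when $\varphi$ is fixed.
\end{theorem}

In particular, the unweighted transform of a generic family of hypersurfaces is injective for any smooth metric. The proof, in Section 3, is short and gives no estimate.

Our main result concerns stability. Two distinct points of $Z=M\times\sph$ are \emph{conjugate} if they have the same $\theta$ and the same $d_\theta\varphi$. For $z=(x,\theta)$, let $\iota z$ be the point over $x$ at which $d_x\varphi$ has the opposite direction. A \emph{chain} from $z$ is a sequence $z=z_0,z_1,\dots$ in $Z$ such that $\iota z_j$ is conjugate to $z_{j-1}$ for each $j\ge1$. Set
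\begin{equation}\label{series}
 \omega=\frac{|w|^2|d_x\varphi|_g^2}{|\det\partial_x\partial_\theta\varphi|},\qquad
 G(z)=\frac1{\omega(z)}\sum_{k=0}^\infty\ \sum_{(z_0,\dots,z_k)}\ \prod_{j=1}^k\frac{\omega(\iota z_j)}{\omega(z_j)},
\end{equation}
where the inner sum is over the chains of length $k$ from $z$. Our condition is
\begin{equation}\tag{S}\label{S}
 G(z)<\infty\quad\text{or}\quad G(\iota z)<\infty,\qquad\text{for every } z\in Z .
\end{equation}
Informally, each singularity of $f$ enters two microlocal equations, one at $z$ and one at $\iota z$. Solving the first brings in the conjugate singularities, which we find from their other equations, and so on. Then $G(z)$ is the sum of the squared coefficients produced by this substitution.

\begin{theorem}\label{main}
Let $K=3n+1$. For any pair $(\varphi,w)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $R$ is injective on $L^2(M)$ and \eqref{S} holds.
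\item[(ii)] Estimate \eqref{stable} holds, with one constant, on a $C^K$ neighborhood of $(\varphi,w)$.
\item[(iii)] Every pair in some $\cinf$ neighborhood of $(\varphi,w)$ is stable.
\end{enumerate}
Condition \eqref{S} alone implies that
\begin{equation}\label{fredholm}
 \|f\|_{L^2(M)}\le C\|Rf\|_{H^{(n-1)/2}(\Sigma)}+C\|f\|_{H^{-1}(M_1)}
\end{equation}
holds uniformly on a $C^K$ neighborhood. If \eqref{S} fails, then every $\cinf$ neighborhood contains an injective transform that satisfies \eqref{fredholm} for no $C$.
\end{theorem}

Chains may branch, close up, or be infinite. When they are all finite we recover the estimate of \cite{HZ} in its original form.

\begin{theorem}\label{nontrapping}
If $\varphi$ has no infinite chain and $R$ is injective, then \eqref{normal} holds uniformly on a $C^K$ neighborhood of $(\varphi,w)$. If $\varphi$ has an infinite chain, then there is a positive weight $w$ such that $R$ is injective and \eqref{normal} fails for pairs arbitrarily close to $(\varphi,w)$.
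\end{theorem}

The global Bolker condition is the case in which every chain has length zero. The argument of \cite{HZ} rests on the norm continuity of $N$ in $\varphi$, which is lost when the conjugate points move. We argue instead by contradiction with microlocal defect measures \cite{Ge,Ta}, a method familiar from control theory, and build an escape function from $G$.

\begin{cor}\label{cor}
Condition \eqref{S} is open. The stable pairs contain an open dense subset of the pairs satisfying it, also when $w$ or $\varphi$ is held fixed. For a residual set of all pairs, $R$ is injective, and is stable if and only if \eqref{S} holds.
\end{cor}

Sufficiency is proved in Section 4 and necessity in Section 5. Section 6 gives examples, including an open set of defining functions for which no weight satisfies \eqref{S}. We do not optimize $K$, and in the presence of infinite chains we characterize \eqref{stable} but not \eqref{normal}.

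\section{Generalized Radon Transforms}

Write $Z_1=M_1\times\sph$ and $Z^\circ=M^\circ\times\sph$, where $M^\circ$ is the interior of $M$. Functions in $L^2(M)$ are extended by zero. We use only coordinates in which $d\Vol=dx$.

\begin{defn}
A \emph{defining function} is a real $\varphi\in\cinf(M_1\times(\R^n\setminus0))$, positively homogeneous of degree one in $\theta$, such that $h=|\det\partial_x\partial_\theta\varphi|$ vanishes nowhere. If $n=2$ we also require $\theta\mapsto d_x\varphi(x,\theta)$ to be injective. A \emph{pair} consists of a defining function and a nowhere vanishing $w\in\cinf(Z_1;\mathbb C)$.
\end{defn}

By Euler's identity $J=|d_x\varphi|_g$ is positive, and $\theta\mapsto d_x\varphi(x,\theta)$ is a covering of $T_x^*M_1\setminus0$. It is therefore a diffeomorphism, automatically if $n\ge3$ and by assumption if $n=2$. We do not treat planar coverings of higher degree. Thus $Z_1$ is identified with the cosphere bundle, and $\iota$ is a smooth involution without fixed points. We call $u$ \emph{symmetric} if $u\circ\iota=u$. The defining functions form a $C^2$-open subset of a Fr\'echet space.

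Put $b=wJ$, so that $\omega=|b|^2/h$ on $Z_1$. By the coarea formula, the Fourier transform of $Rf$ in $s$ is
\begin{equation}\label{slice}
 \widehat{Rf}(\tau,\theta)=\int e^{-i\tau\varphi(x,\theta)}b(x,\theta)f(x)\,d\Vol .
\end{equation}

The map
\[
 P:Z_1\to\sph\times\R^n,\qquad P(x,\theta)=(\theta,d_\theta\varphi(x,\theta)),
\]
is a local diffeomorphism, and conjugate points are distinct points in one fiber of $P|_Z$. Hence these fibers have bounded cardinality, the conjugate pairs form a compact set, and $G$ is a Borel function. By compactness, either the lengths of chains are bounded or there is a chain $(z_j)_{j\in\mathbb Z}$ that is infinite in both directions. In the second case $(\iota z_{-j})$ is a chain too.

For an $\iota$-invariant set $\Gamma\subset Z$, let $G_\Gamma$ be the series \eqref{series} restricted to chains in $\Gamma$. Removing the first step of each chain gives
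\begin{equation}\label{recursion}
 \omega(z)G_\Gamma(z)=1+\sum_{y\in\Gamma\text{ conjugate to }z}\omega(y)G_\Gamma(\iota y).
\end{equation}
Our escape function is
\[
 \gamma(z)=\frac1{G_\Gamma(\iota z)}-\frac1{G_\Gamma(z)},\qquad \text{with } 1/\infty=0 .
\]
It is bounded, since $G_\Gamma\ge1/\omega$, and $\gamma\circ\iota=-\gamma$.

\begin{lemma}\label{escape}
Suppose $G_\Gamma$ satisfies \eqref{S} on $\Gamma$. Let $z_1,\dots,z_k$ be the points of a fiber of $P|_\Gamma$. If $r_1,\dots,r_k\ge0$ are not all zero and $r_j\le\sum_{i\ne j}r_i$ for every $j$, then
\[
 \sum_j\frac{\gamma(z_j)}{\omega(z_j)}\,r_j^2>0 .
\]
In particular, $\gamma\le0$ at no more than one point of each fiber.
\end{lemma}

\begin{proof}
Let $x_j=\omega(z_j)G_\Gamma(\iota z_j)\in(0,\infty]$. By \eqref{recursion},
\[
 \frac{\gamma(z_j)}{\omega(z_j)}=\frac1{x_j}-\frac1{1+\sum_{i\ne j}x_i},
\]
and \eqref{S} says that at most one $x_j$ is infinite. Let $A=\sum r_j^2/x_j$. At least two of the $r_j$ are positive, so $A>0$.

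If $x_1=\infty$, put $X=\sum_{j\ge2}x_j$. The sum in the lemma is $A-r_1^2/(1+X)$, and $r_1^2\le XA$ by Cauchy--Schwarz.

If all $x_j$ are finite, put $X=\sum x_j$. Cauchy--Schwarz gives $r_j^2\le(X-x_j)(A-r_j^2/x_j)$, that is, $r_j^2\le x_j(X-x_j)A/X$. Hence
\[
 \sum_j\frac{r_j^2}{1+X-x_j}<\sum_j\frac{x_jA}{X}=A .
\]
For the last assertion, take two of the $r_j$ equal to one and the others zero.
\end{proof}

\section{Injectivity}

We prove Theorem \ref{generic} together with a refinement needed later.

\begin{prop}\label{symmetric}
For every pair $(\varphi,w)$, the transform of $(\varphi,e^uw)$ is injective for a residual set of real symmetric $u\in\cinf(Z_1)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{generic} and Proposition \ref{symmetric}]
Let $\theta(t)=(\sqrt{1-t^2},t,0,\dots,0)$ and $\theta_0=\theta(0)$, and put $b_m(x)=\partial_t^m b(x,\theta(t))|_{t=0}$. If $Rf=0$, then \eqref{slice} at $\tau=0$ gives $\int b_mf\,d\Vol=0$ for all $m$.

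Fix a real $\eta\in\cinf(M_1)$, and a cutoff $\chi\in\ccinf(\R^n)$ equal to one near $0$. For $m\ge3$ and $A,\delta>0$ let
\[
 v(x,\theta)=\frac{A}{m!}\,\theta_2^m\,\chi\Big(\frac{\theta-\theta_0}{\delta}\Big)\eta(x),\qquad \theta\in\sph .
\]
Then $v\to0$ in $C^{m-1}$ as $\delta\to0$. For small $\delta$, the function $v\circ\iota$ vanishes near $M_1\times\{\theta_0\}$. Let $V$ be the unit vector field $\nabla\varphi(\cdot,\theta_0)/J(\cdot,\theta_0)$. We use two perturbations:
\begin{enumerate}
\item[(a)] replace $\varphi$ by $\varphi+v$, extended homogeneously, and set $L\eta=w(\cdot,\theta_0)V\eta$;
\item[(b)] replace $w$ by $e^{v+v\circ\iota}w$, and set $L\eta=b(\cdot,\theta_0)\eta$.
\end{enumerate}
Since $v$ vanishes to order $m$ at $t=0$, in both cases $L\eta$ is unchanged and $b_m$ becomes $b_m+AL\eta$.

For $\epsilon>0$, consider the pairs such that $\|A^{-1}b_m-L\eta\|_{L^2(M)}<\epsilon$ for some $m$ and $A$. They form an open set. Choosing first $m$ large, then $A$ large, and then $\delta$ small, we enter this set from any pair by an arbitrarily small perturbation of the corresponding type. Intersect over a sequence $\epsilon\to0$ and a countable $C^1$-dense set of $\eta$. In each of the spaces under consideration we obtain a residual set on which $Rf=0$ implies $\int fL\eta\,d\Vol=0$ for all $\eta$.

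In case (b) this gives $f=0$. In case (a) it says that $\operatorname{div}(w(\cdot,\theta_0)fV)=0$ in $M_1^\circ$, so the support of $f$ is invariant under the flow of $V$. The support is compact and $\varphi(\cdot,\theta_0)$ increases strictly along the flow, so the support is empty.
\end{proof}

\section{Stability}

In this section $(\varphi_\nu,w_\nu)$ is a sequence of pairs, possibly constant, converging to $(\varphi,w)$ in $C^K$. An index $\nu$ refers to objects built from $(\varphi_\nu,w_\nu)$. For $a\in\ccinf(M_1^\circ\times\sph)$, extended to be homogeneous of degree zero, define
\[
 T_a^{\nu,\pm}f(\xi)=(2\pi)^{-n/2}\int e^{\mp i\varphi_\nu(x,\xi)}a(x,\xi)f(x)\,d\Vol,\qquad \xi\in\R^n\setminus0 .
\]
We regard $T^\nu_a=(T_a^{\nu,+},T_a^{\nu,-})$ as a map into $\mathcal H=L^2(\R^n)\oplus L^2(\R^n)$. When $f\in L^2(M)$, only $a|_Z$ matters and no support condition is needed.

In local coordinates,
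\[
 \varphi_\nu(x',\xi)-\varphi_\nu(x,\xi)=(x'-x)\cdot\zeta_\nu,\qquad \zeta_\nu=\int_0^1d_x\varphi_\nu(x+t(x'-x),\xi)\,dt .
\]
A \emph{patch} is a coordinate ball $O\Subset M_1^\circ$ such that $\xi\mapsto\zeta_\nu$ is a diffeomorphism of $\R^n\setminus0$ for all $x,x'\in\overline O$ and all large $\nu$. Small balls are patches, because on the unit sphere this homogeneous map is $C^1$-close to the diffeomorphism $d_x\varphi(x,\cdot)$. The next lemma is a local form of \cite[Lemmas 2 and 4]{HZ}.

\begin{lemma}\label{local}
For large $\nu$ and $a$ supported in a fixed compact set, $\|T_a^\nu\|_{L^2\to\mathcal H}\le C\|a\|_{C^{2n+1}}$. If $a$ and $a'$ are supported over one patch, then $(T_{a'}^{\nu,\pm})^*T_a^{\nu,\pm}$ converges in operator norm. Modulo compact operators, the limit is a classical pseudodifferential operator of order zero whose principal symbol at $(x,\pm d_x\varphi(x,\theta))$ is $(a\overline{a'}/h)(x,\theta)$.
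\end{lemma}

\begin{proof}
By a partition of unity we may work over one patch $O$. Changing variables from $\xi$ to $\zeta=\zeta_\nu$, we find that the kernel of $(T_{a'}^{\nu,\pm})^*T_a^{\nu,\pm}$ is
\[
 (2\pi)^{-n}\int e^{\pm i(x'-x)\cdot\zeta}A_\nu(x,x',\zeta)\,d\zeta,\qquad
 A_\nu=\frac{a(x,\xi)\overline{a'(x',\xi)}}{|\det\partial\zeta_\nu/\partial\xi|}.
\]
Expand $A_\nu$ in a Fourier series in $(x,x')$ on a cube containing $O\times O$. Each term gives a Fourier multiplier placed between two modulations. So the operator norm is at most $C\sup_\zeta\|A_\nu(\cdot,\cdot,\zeta)\|_{C^{2n+1}}$. The computation is justified by inserting a cutoff $\chi(\epsilon\xi)$, which preserves this bound uniformly in $\epsilon$, and using dominated convergence.

The amplitude $A_\nu$ is homogeneous of degree zero and involves two derivatives of $\varphi_\nu$. As $K\ge2n+3$, it converges in the norm above to the smooth amplitude built from $\varphi$. That amplitude equals $a\overline{a'}/h$ on $x=x'$, and the region $|\zeta|\le1$ contributes a compact operator.
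\end{proof}

We shall often use that low frequencies are negligible. If $f_\nu\rightharpoonup0$ in $L^2$ and the $a_\nu$ are bounded in $C^1$, then
\begin{equation}\label{low}
 T^\nu_{a_\nu}f_\nu\to0\quad\text{uniformly on bounded sets of }\xi,
\end{equation}
because the functions $e^{\mp i\varphi_\nu(\cdot,\xi)}a_\nu(\cdot,\xi)$ then form a precompact set in $L^2$.

It is convenient to measure the data by
\[
 \|u\|_*^2=(2\pi)^{-n}\iint(1+|\tau|)^{n-1}|\hat u(\tau,\theta)|^2\,d\tau\,d\theta .
\]
Replacing $1+|\tau|$ by $|\tau|$ turns $\|Rf\|_*$ into $\|T_bf\|$, by \eqref{slice}. In particular
\[
 \|T_bf\|\le\|Rf\|_*\le C\|Rf\|_{H^{(n-1)/2}},\qquad \|Rf\|_*\le C\|f\| .
\]

We also need a formula for derivatives of the normal operator. Let $\chi$ be a real cutoff in a patch and $|\alpha|\le n-1$. Plancherel's theorem in $s$ and integration by parts in $x$ give, for $f\in L^2(M)$ and $u\in L^2$,
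\begin{equation}\label{derivative}
 \langle\chi D^\alpha N_\nu f,u\rangle=(2\pi)^{n-1}\sum_\pm\sum_{j=0}^{|\alpha|}
 \big\langle|\xi|^{j+1-n}T^{\nu,\pm}_{b_\nu}f,\;T^{\nu,\pm}_{a_j}u\big\rangle .
\end{equation}
Here $a_{|\alpha|}=\chi(\pm d_x\varphi_\nu)^\alpha b_\nu$. All the $a_j$, which depend on $\nu$ and on the sign, are bounded in $C^{K-n}=C^{2n+1}$.

\begin{lemma}\label{norms}
For each pair there is a constant $C$ such that, for $f\in L^2(M)$,
\[
 \|Rf\|_{H^{(n-1)/2}(\Sigma)}^2\le C\|Rf\|_*\|f\|,\qquad \|Nf\|_{H^{n-1}(M_1)}\le C\|Rf\|_* .
\]
\end{lemma}

\begin{proof}
Let $m=(n-1)/2$. By Cauchy--Schwarz,
\[
 \|(1-\Delta_\theta)^{m/2}Rf\|_{L^2}^2\le C\|Rf\|_*\,\big\|(1+|\tau|)^{-m}\widehat{Rf}\big\|_{L^2(\R;H^{n-1}(\sph))} .
\]
Differentiating \eqref{slice} up to $n-1$ times in $\theta$ and applying Lemma \ref{local} bounds the last factor by $C\|f\|$. This proves the first estimate. The second follows from \eqref{derivative} and Lemma \ref{local}, after extending the pair slightly beyond $M_1$. On $|\xi|\le1$ one uses $|T_{a_j}^\pm u|\le C\|u\|$ and $\int_{|\xi|\le1}|\xi|^{1-n}|T_b^\pm f|\,d\xi\le C\|Rf\|_{L^2}$.
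\end{proof}

We recall the theorem of G\'erard \cite{Ge} and Tartar \cite{Ta}. If $f_\nu\rightharpoonup0$ in $L^2(M)$, then along a subsequence there is a finite positive measure $\mu_0$ on the cosphere bundle over $M$ such that $\langle Bf_\nu,f_\nu\rangle\to\int\sigma(B)\,d\mu_0$ for every classical pseudodifferential operator $B$ of order zero. We view $\mu_0$ as a measure on $Z$.

\begin{lemma}\label{form}
Let $f_\nu\rightharpoonup0$ in $L^2(M)$ with $\|f_\nu\|=1$. After passing to a subsequence, there are an $\iota$-invariant positive measure $\mu$ on $Z$ of mass two and a bounded nonnegative Hermitian form $\B$ on $L^2(\mu)$ such that
\begin{enumerate}
\item[(a)] $\B(a,a')=\lim\langle T_a^\nu f_\nu,T_{a'}^\nu f_\nu\rangle$ for smooth $a,a'$;
\item[(b)] $\B(a,a)=\int|a|^2h^{-1}d\mu$ if $a\in L^2(\mu)$ vanishes outside $O\times\sph$ for a patch $O$;
\item[(c)] $\B((\rho\circ P)a,a')=\B(a,(\rho\circ P)a')$ for every bounded real Borel function $\rho$.
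\end{enumerate}
\end{lemma}

\begin{proof}
Set $\mu=\mu_0+\iota_*\mu_0$. By Lemma \ref{local} and a diagonal argument, we may assume that the limits in (a) exist. For smooth $a$ compactly supported over a patch, (b) follows from Lemma \ref{local}, the two signs giving the two terms of $\mu$. A partition of unity then yields $\B(a,a)\le C\|a\|^2_{L^2(\mu)}$ for all smooth $a$. So $\B$ and (b) extend by density.

The functions $\rho$ satisfying (c) form an algebra closed under bounded pointwise limits on $P(Z)$. It is therefore enough to treat the coordinate functions, with $a$ and $a'$ smooth. Functions of $\theta$ can be taken out of $T_a^\nu$ exactly. Now let $p=\partial_{\theta_j}\varphi$, and let $\kappa(\xi)$ be smooth, zero near the origin and one for $|\xi|\ge1$. Differentiation under the integral sign gives
\[
 \pm i\partial_{\xi_j}\big(\kappa T_a^{\nu,\pm}f_\nu\big)=T_{pa}^{\nu,\pm}f_\nu+o(1)\quad\text{in }L^2(\R^n).
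\]
Indeed, $\partial_{\theta_j}\varphi_\nu\to p$ in $C^{2n+1}$, and each remaining term is compactly supported in $\xi$ or carries a factor $\kappa/|\xi|$. These terms tend to zero by \eqref{low} and Lemma \ref{local}. Since $i\partial_{\xi_j}$ is symmetric on $H^1(\R^n)$, (c) follows.
\end{proof}

\begin{prop}\label{positive}
If \eqref{S} holds, then $\B(b,b)>0$.
\end{prop}

\begin{proof}
Suppose $\B(b,b)=0$. Each point of $P(Z)$ has a neighborhood $W$ with the following property. There are disjoint open sets $W_1,\dots,W_k\subset Z_1$, each lying over a patch and mapped diffeomorphically onto $W$ by $P$, which cover $P^{-1}(W)\cap Z$. Let $\mu_j=P_*(\omega\mu|_{W_j})$.

Take a Borel set $E\subset W$. By Lemma \ref{form}(c) and Cauchy--Schwarz, $1_{P^{-1}(E)}b$ is a null vector of $\B$. It is the sum of the functions $1_{P^{-1}(E)\cap W_j}b$, whose squared $\B$-norms are $\mu_j(E)$ by Lemma \ref{form}(b). The triangle inequality gives
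\[
 \mu_j(E)^{1/2}\le\sum_{i\ne j}\mu_i(E)^{1/2}.
\]
Write $\mu_j=r_j^2\mu'$, where $\mu'=\sum\mu_j$ and $r_j\ge0$. Taking sets $E$ on which all the $r_j$ are nearly constant, we find that $r_j\le\sum_{i\ne j}r_i$ almost everywhere. Let $z_j(p)$ be the preimage of $p$ in $W_j$. Almost everywhere, $\sum r_j^2=1$, and $r_j(p)=0$ if $z_j(p)\notin Z$. So Lemma \ref{escape}, with $\Gamma=Z$, shows that
\[
 \int_{P^{-1}(E)}\gamma\,d\mu=\int_E\ \sum_{j:\,z_j(p)\in Z}\frac{\gamma(z_j(p))}{\omega(z_j(p))}\,r_j(p)^2\,d\mu'(p)
\]
is positive whenever $\mu(P^{-1}(E))>0$.

Partitioning $P(Z)$ into finitely many such sets, we get $\int\gamma\,d\mu>0$. But this integral vanishes, because $\mu$ is $\iota$-invariant and $\gamma\circ\iota=-\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: sufficiency of \eqref{S}]
Suppose \eqref{fredholm} holds uniformly on no $C^K$ neighborhood. Then there are $(\varphi_\nu,w_\nu)\to(\varphi,w)$ in $C^K$ and unit vectors $f_\nu\in L^2(M)$ with $\|R_\nu f_\nu\|_*\to0$ and $f_\nu\rightharpoonup0$. Since $b_\nu\to b$ in $C^{2n+1}$, we have $T^\nu_bf_\nu\to0$. Thus $\B(b,b)=0$, contradicting Proposition \ref{positive}.

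If (i) holds and (ii) fails, we obtain the same sequences, except that a subsequence of $f_\nu$ converges weakly to some $f$. By \eqref{slice}, $\widehat{R_\nu f_\nu}\to\widehat{Rf}$ pointwise, so $Rf=0$ by Fatou's lemma. Hence $f=0$, and we reach the same contradiction. Clearly (ii) implies (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nontrapping}: first assertion]
The lengths of chains are bounded, so \eqref{S} holds. If the assertion fails, there are $(\varphi_\nu,w_\nu)\to(\varphi,w)$ in $C^K$ and unit vectors $f_\nu$ with $N_\nu f_\nu\to0$ in $H^{n-1}(M_1)$. Then $\|R_\nu f_\nu\|_{L^2}^2=\langle N_\nu f_\nu,f_\nu\rangle\to0$, so as before we may assume $f_\nu\rightharpoonup0$. We claim that
\begin{equation}\label{claim}
 \B(b,J^{n-1}qb)=0\quad\text{for every bounded real symmetric Borel function } q .
\end{equation}

By density we may take $q$ smooth, and we regard it as an even function of degree zero on $T^*M_1\setminus0$. Let $\chi$ be a real cutoff in a patch. For $|\alpha|=n-1$, let $B_\alpha$ be a pseudodifferential operator of order zero with compactly supported kernel, whose principal symbol over the support of $\chi$ is
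\[
 \sigma_\alpha(x,\xi)=q(x,\xi)\,|\xi|_g^{n-1}\,\xi^\alpha\Big/\sum_{|\alpha'|=n-1}\xi^{2\alpha'} .
\]
Take $f=f_\nu$ and $u=B_\alpha f_\nu$ in \eqref{derivative}. The left side tends to zero. So do the terms with $j<n-1$, by \eqref{low} and Lemma \ref{local}. For $a=\chi(\pm d_x\varphi)^\alpha b$ we have
\[
 T_a^{\nu,\pm}B_\alpha f_\nu-T^{\nu,\pm}_{a\sigma_\alpha(x,\pm d_x\varphi)}f_\nu\to0 .
\]
To see this, expand the squared norm using Lemma \ref{local}; the resulting operator has principal symbol zero. Since $\sum_\alpha\xi^\alpha\sigma_\alpha=q|\xi|_g^{n-1}$, summing over $\alpha$ gives $\B(b,\chi J^{n-1}qb)=0$. A partition of unity proves \eqref{claim}.

Let $G'$ be the series \eqref{series} with $J^{n-1}$ in place of $\omega$. It is bounded because the lengths of chains are. Put $q=G'+G'\circ\iota$ and $\beta=J^{n-1}q$. By \eqref{recursion},
\[
 \beta(z)=1+\sum_{y\in Z,\ P(y)=P(z)}J(y)^{n-1}G'(\iota y),
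\]
so $\beta\ge1$ is a bounded Borel function of $P(z)$. Lemma \ref{form}(c) and \eqref{claim} show that $\beta^{1/2}b$ is a null vector of $\B$. Therefore $\B(b,b)=\B(\beta^{1/2}b,\beta^{-1/2}b)=0$, contradicting Proposition \ref{positive}.
\end{proof}

\section{Instability}

When \eqref{S} fails, we shall place wave packets along a large tree of conjugate points so that their transforms nearly cancel. Closed chains can obstruct this, and we remove them by perturbing $\varphi$.

\begin{defn}
A \emph{tree} $\T$ is a finite combinatorial tree with at least one edge, together with a point $z(v,e)\in Z$ for each vertex $v$ and each edge $e$ at $v$, such that
\begin{enumerate}
\item $z(v',e)=\iota z(v,e)$ if $e$ joins $v$ to $v'$;
\item $z(v,e)$ and $z(v,e')$ are conjugate if $e\ne e'$.
\end{enumerate}
The tree is \emph{embedded} if the values $p(v)=P(z(v,e))$ at its vertices are distinct. For real functions $u$ on the edges, set
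\[
 \mathcal E(u)=\sum_v\Big(\sum_{e\ni v}\omega(z(v,e))^{1/2}u(e)\Big)^2,\qquad c(\T)=\min_{\sum u(e)^2=1}\mathcal E(u).
\]
Let $c(\varphi,w)$ be the infimum of $c(\T)$ over embedded trees with points in $Z^\circ$.
\end{defn}

Since $P$ is a local diffeomorphism, trees in $Z^\circ$ can be continued. If we move one point of the tree and the function $\varphi$ slightly, then building outwards from that point gives a nearby tree of the same shape. In particular $c(\varphi,w)$ is upper semicontinuous.

\begin{lemma}\label{trees}
If $G_\Gamma(z)=G_\Gamma(\iota z)=\infty$, there are trees with points in $\Gamma$, containing $z$, for which $c(\T)$ is arbitrarily small.
\end{lemma}

\begin{proof}
Take as vertices the chains in $\Gamma$ of length at most $k$ from $z$ or from $\iota z$. Join the two chains of length zero by an edge $e_0$ carrying $z$ and $\iota z$. Join $(z_0,\dots,z_j)$ to $(z_0,\dots,z_{j-1})$ by an edge carrying $z_j$ at the first vertex and $\iota z_j$ at the second.

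Let $G_k$ be the part of $G_\Gamma$ coming from lengths at most $k$. We claim that, given $u(e_0)=1$, the least contribution to $\mathcal E(u)$ of the chains from $z$ is $1/G_k(z)$. This is clear for $k=0$. The inductive step is the series law for a network on a tree. With $y$ running over the points of $\Gamma$ conjugate to $z$,
\begin{multline*}
 \min_{(u_y)}\Big[\Big(\omega(z)^{1/2}+\sum_y\omega(y)^{1/2}u_y\Big)^2+\sum_y\frac{u_y^2}{G_{k-1}(\iota y)}\Big]\\
 =\frac{\omega(z)}{1+\sum_y\omega(y)G_{k-1}(\iota y)}=\frac1{G_k(z)} .
\end{multline*}
Thus $c(\T)\le1/G_k(z)+1/G_k(\iota z)$, which tends to zero.
\end{proof}

\begin{lemma}\label{packets}
If $c(\varphi,w)=0$, then \eqref{fredholm} fails for every $C$.
\end{lemma}

\begin{proof}
Let $\T$ be an embedded tree in $Z^\circ$, and write $p(v)=(\theta_v,y_v)$. Since $\T$ has no cycles, we can choose nonzero real numbers $\tau_v$ so that
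\[
 \zeta_e=\tau_v\,d_x\varphi(z(v,e))
\]
is the same for both endpoints $v$ of each edge $e$. Adjacent $\tau_v$ have opposite signs. Put $\xi_v=|\tau_v|\theta_v$. In coordinates centered at the base point $x_e$ of $\zeta_e$, and for $F\in\ccinf(\R^n)$, define
\[
 W_eF(x)=\lambda^{n/4}e^{i\lambda\zeta_e\cdot x}F(\lambda^{1/2}x),\qquad\lambda\to\infty .
\]
These functions are supported in $M^\circ$ for large $\lambda$ and tend weakly to zero. For each vertex, let $\pm$ be the sign of $\tau_v$, and define an isometry of $L^2(\R^n)$ into the $\pm$ component of $\mathcal H$ by
\[
 S_vH(\xi)=\lambda^{-n/4}e^{\mp iy_v\cdot\xi}H\big(\lambda^{-1/2}(\xi-\lambda\xi_v)\big).
\]
For $v\ne v'$ we have $\langle S_vH,S_{v'}H'\rangle\to0$. This is clear unless $\tau_v=\tau_{v'}$ and $\theta_v=\theta_{v'}$. In that case $y_v\ne y_{v'}$, and the Riemann--Lebesgue lemma applies. Likewise, packets $W_eF$ belonging to distinct edges are asymptotically orthogonal, since the covectors $(x_e,\zeta_e)$ are distinct.

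Let $v\in e$, and substitute $x=\lambda^{-1/2}X$ and $\xi=\lambda\xi_v+\lambda^{1/2}\eta$. By homogeneity and Taylor's formula,
\[
 \lambda\zeta_e\cdot x\mp\varphi(x,\xi)\pm y_v\cdot\xi=\mp Q(X,\eta)+O(\lambda^{-1/2})
\]
locally uniformly, where $Q$ is the quadratic Taylor term of $\varphi$ at $(x_e,\xi_v)$. Therefore, locally uniformly in $\eta$ and hence weakly,
\begin{equation}\label{limit}
 S_v^*T_bW_eF\to(2\pi)^{-n/2}b(z(v,e))\int e^{\mp iQ(X,\eta)}F(X)\,dX=\omega(z(v,e))^{1/2}U_{v,e}F .
\end{equation}
The operator $U_{v,e}$ defined by this identity is unitary, because the mixed part of $Q$ has determinant of modulus $h(z(v,e))$. The defect measure of $W_eF$ is a point mass in the direction of $\zeta_e$. So Lemma \ref{local} gives
\[
 \|T_bW_eF\|^2\to\sum_{v\in e}\omega(z(v,e))\|F\|^2 .
\]
The two weak limits \eqref{limit} account for this whole norm, and consequently
\[
 T_bW_eF-\sum_{v\in e}\omega(z(v,e))^{1/2}S_vU_{v,e}F\to0\quad\text{in }\mathcal H .
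\]

Working outwards from one vertex, choose unit vectors $H_v,F_e\in L^2(\R^n)$ with $U_{v,e}F_e=H_v$ whenever $v\in e$. Replace each $F_e$ by a unit vector in $\ccinf$ within distance $\epsilon$. Let $u$ realize $c(\T)$, and set $f_\lambda=\sum u(e)W_eF_e$. Then $f_\lambda\rightharpoonup0$, $\|f_\lambda\|\to1$, and by \eqref{low}
\[
 \limsup\|Rf_\lambda\|_*=\limsup\|T_bf_\lambda\|\le c(\T)^{1/2}+C_\T\,\epsilon .
\]
The right side can be made arbitrarily small, and Lemma \ref{norms} completes the proof.
\end{proof}

\begin{lemma}\label{unwind}
Let $\Gamma\subset Z^\circ$ be an $\iota$-invariant set all of whose points are isolated, and let $\T$ be a tree with points in $\Gamma$. There are defining functions arbitrarily close to $\varphi$, and equal to $\varphi$ near every point of $\Gamma$, that have embedded trees of the same shape arbitrarily close to $\T$.
\end{lemma}

\begin{proof}
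Let $\mathcal F$ be the finite set of points of $\T$. We place the vertices one at a time, so that those already placed form a subtree. At each stage we have a defining function $\tilde\varphi$, equal to $\varphi$ near every point of $\Gamma$, with maps $\tilde P$ and $\tilde\iota$. The values $\tilde p(v)$ at the placed vertices are distinct and lie outside $P(\mathcal F)$. All these objects can be taken arbitrarily close to the original ones. To begin, take $\tilde\varphi=\varphi$ and move the value at one vertex off $P(\mathcal F)$.

Suppose $e$ joins a placed vertex $v$ to a new vertex $v'$. Let $\tilde z$ be the point near $z(v,e)$ with $\tilde P(\tilde z)=\tilde p(v)$. Then $\tilde z\notin\mathcal F$. Nor is $\tilde z$ a point already placed: such a point either has a different image under $\tilde P$, or is near some $z(v,e')\ne z(v,e)$. The union of $\mathcal F$ and the placed points is $\tilde\iota$-invariant, so $\tilde z'=\tilde\iota\tilde z$ lies outside it as well. Moreover $\tilde z'$ is near the isolated point $z(v',e)$ and different from it, so $\tilde z'\notin\overline\Gamma$.

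Choose $\chi\in\cinf(Z_1)$ equal to one near $\tilde z'$ and supported away from $\overline\Gamma$, from $\tilde z$, and from the placed points. Add $t|\theta|\chi(x,\theta/|\theta|)$ to $\tilde\varphi$. This preserves all the relations established so far, including $\tilde z'=\tilde\iota\tilde z$, and it shifts the second component of $\tilde P(\tilde z')$ by $t\theta$. For small $t\ne0$, the value $\tilde p(v')=\tilde P(\tilde z')$ avoids $P(\mathcal F)$ and the earlier values.
\end{proof}

\begin{prop}\label{dense}
If \eqref{S} fails, then $(\varphi,w)$ is a limit of pairs with $c=0$.
\end{prop}

\begin{proof}
We first move the chains away from the boundary. Let $\Psi$ be a diffeomorphism of $M_1$, close to the identity, with $\Psi(M^\circ)\supset M$. Replace $\varphi$ by $\varphi(\Psi(x),\theta)$, and multiply $w$ by the positive function that turns $\omega$ into $\omega(\Psi(x),\theta)$. This is a small perturbation, so we may assume that
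\[
 G_{Z^\circ}(z)=G_{Z^\circ}(\iota z)=\infty\quad\text{for some } z\in Z^\circ .
\]
Form the locally finite graph whose vertices are the points of $P(Z^\circ)$, with an edge from $P(y)$ to $P(\iota y)$ for each set $\{y,\iota y\}\subset Z^\circ$. Multiple edges are allowed. Let $\mathcal G$ be the component containing $\{z,\iota z\}$, and let $\Gamma_0$ be the union of its edges. Then $G_{\Gamma_0}=G_{Z^\circ}$ on $\Gamma_0$.

Suppose first that $\mathcal G$ has at most one cycle and that $z$ is not isolated in $\Gamma_0$. Take a tree $\T$ from Lemma \ref{trees}, and distinct points $z_\nu\in\Gamma_0$ tending to $z$. Continuing $\T$ through $z_\nu$ gives trees $\T_\nu$ in $\Gamma_0$ with $c(\T_\nu)\to c(\T)$. Balls in $\mathcal G$ are finite, so for large $\nu$ the image of $\T_\nu$ in $\mathcal G$ misses the cycle, if there is one. A locally injective map from a tree to a forest is injective, so $\T_\nu$ is embedded. Hence $c(\varphi,w)=0$.

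In the remaining cases we find an $\iota$-invariant set $\Gamma\subset Z^\circ$, all of whose points are isolated, on which $G_\Gamma$ violates \eqref{S}.

If $z$ is isolated in $\Gamma_0$, take $\Gamma=\Gamma_0$. Any two points of $\Gamma_0$ are related by a composition of $\iota$ and of local diffeomorphisms taking points to conjugate points. These maps preserve $\Gamma_0$, so all its points are isolated.

If $\mathcal G$ has two or more cycles, it has a finite subgraph with more edges than vertices. Let $\Gamma$ be the union of the edges of this subgraph. If $G_\Gamma$ satisfied \eqref{S}, then by Lemma \ref{escape} each vertex would carry at most one point with $\gamma\le0$. But each edge contains such a point, since $\gamma\circ\iota=-\gamma$. This contradicts the count.

Now let $\mathcal A$ be the set of defining functions $\psi$ with the same first-order jet as $\varphi$ at every point of $\Gamma$. It is open in a closed affine subspace of a Fr\'echet space, and so is a Baire space. Let $w_\psi$ be the multiple of $w$ by a positive function for which $(\psi,w_\psi)$ has the same $\omega$ as $(\varphi,w)$. It depends continuously on $\psi$. Every tree in $\Gamma$ is also a tree for $(\psi,w_\psi)$, with the same $c(\T)$. By Lemmas \ref{trees} and \ref{unwind}, each of the open sets
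\[
 \{\psi\in\mathcal A: c(\psi,w_\psi)<1/j\},\qquad j=1,2,\dots,
\]
is dense in $\mathcal A$. Their intersection is dense, and so has $\varphi$ in its closure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: necessity of \eqref{S}]
If \eqref{S} fails, Proposition \ref{dense} gives arbitrarily close pairs with $c=0$. Multiplying the weight of such a pair by $e^u$, with $u$ real and symmetric, changes every $c(\T)$ by a uniformly bounded factor. So by Proposition \ref{symmetric} we may also make the transform injective. Lemma \ref{packets} gives the last assertion of the theorem. Since a stable transform is injective and satisfies \eqref{fredholm}, it follows that (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nontrapping}: second assertion]
By Proposition \ref{symmetric}, there is a real symmetric $u$ such that the weight $w=e^uh^{1/2}/J$ gives an injective transform. Then $\omega=e^{2u}$ is symmetric, so every product in \eqref{series} equals one. At a point $z$ of a chain that is infinite in both directions, $G(z)=G(\iota z)=\infty$. By Theorem \ref{main}, arbitrarily close pairs are unstable, and by Lemma \ref{norms} they violate \eqref{normal}.
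\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, the set $\mathcal S$ of pairs satisfying \eqref{S} is the interior of the set of pairs satisfying \eqref{fredholm}, so it is open. The injective pairs in $\mathcal S$ are stable and form an open set. By Theorem \ref{generic} they are dense in $\mathcal S$, also with $w$ or $\varphi$ fixed. Finally, $\mathcal S\cup\{c=0\}$ is a $G_\delta$ set, and it is dense by Proposition \ref{dense}. Intersect it with the residual set of Theorem \ref{generic} and apply Lemma \ref{packets}.
\end{proof}

\begin{remark}
The local condition $h\ne0$ is forced by the Sobolev scale. Suppose only that $d_x\varphi\neq0$, and that $h$ vanishes at a point of $Z^\circ$. The integral in \eqref{limit} then has constant modulus along a family of parallel lines in $\eta$, so for suitable $F$ it is not in $L^2$. By Fatou's lemma, $R$ is not bounded from $L^2(M)$ to $H^{(n-1)/2}(\Sigma)$.
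\end{remark}

\section{Examples}

Suppose first that $\varphi$ is odd in $\theta$, so that each hypersurface occurs with both orientations. Then $\iota(x,\theta)=(x,-\theta)$, and $J$ and $h$ are even. Three mutually conjugate points give a subgraph with three edges and two vertices, so \eqref{S} fails. A fiber with two points $(x,\theta)$ and $(x',\theta)$ gives chains of period two. The two series in \eqref{S} are then geometric with reciprocal ratios, and one of them converges exactly when
\begin{equation}\label{det}
 |w(x,\theta)w(x',-\theta)|\ne|w(x,-\theta)w(x',\theta)| .
\end{equation}
For positive weights this has the form of the determinant condition in \cite{MSU,HMS}.

For explicit examples, let $M_1$ be the box $[1,2]\times[0,3\pi]\times[-1,1]^{n-2}$ with rounded corners, and let $M$ be slightly smaller. Give it the flat metric pulled back by
\[
 \Pi(r,\alpha,x'')=(r\cos\alpha,r\sin\alpha,x'').
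\]
Let $\chi(\alpha)\in[0,1]$ be smooth, with $\chi=0$ for $\alpha\le5\pi/4$ and $\chi=1$ for $\alpha\ge7\pi/4$. For a smooth even function $k$ on $\R^n\setminus0$, homogeneous of degree one, and for small $\epsilon>0$, set
\[
 \varphi(x,\theta)=\Pi(x)\cdot\theta+\epsilon\chi(\alpha)k(\theta).
\]
Conjugate points occur only in pairs $(x,\theta)$, $(x',\theta)$, with $x$ in the end where $\chi=0$, with $x'$ in the end where $\chi=1$, and with $\Pi(x)=\Pi(x')+\epsilon\nabla k(\theta)$. On these ends $\omega=|w|^2$ and $\iota(x,\theta)=(x,-\theta)$. Two steps of a chain from $(x,\theta)$ preserve $\theta$ and translate $\Pi(x)$ by $-2\epsilon\nabla k(\theta)$.

\begin{enumerate}
\item If $k=|\theta|$, all chains are finite, and Theorem \ref{nontrapping} applies to every weight for which $R$ is injective. Yet each covector well inside the overlap has a conjugate point on both hypersurfaces conormal to it.

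\item If $k=|\theta|-\theta_1^2/|\theta|$, the infinite chains are those with $\theta=\pm e_1$ and $\Pi(x)=\Pi(x')$. Condition \eqref{S} is \eqref{det} at these points. It holds for some weights and fails for others.

\item If $k=0$, no weight satisfies \eqref{S}, because the difference of the two sides of \eqref{det} is odd in $\theta$ and so vanishes somewhere. Nevertheless, for $n=2$ and $w=2+\chi(\alpha)(\theta_1+i\theta_2)$ the transform is stable. Indeed, the even and odd parts of $Rf$ give the Euclidean Radon transforms of the pushforwards $\Pi_*f$ and $\Pi_*(\chi f)$, and these determine $f$ stably. Thus stability itself is not an open condition.

\item Lengthen the box to $0\le\alpha\le5\pi$, so that some ball $D\subset\R^n$ has three lifts to $M$. If $\varphi$ is $C^2$-close to $\Pi(x)\cdot\theta$, then no weight satisfies \eqref{S}. Otherwise, by Lemma \ref{escape}, $P$ would be injective on the Borel set $E=\{\gamma\le0\}$, and $E\cup\iota E=Z$. The Jacobians of $\iota$ and $P$ have modulus close to one. So the part of $E$ over the three lifts has volume at least $(\tfrac32-o(1))|D|\,|\sph|$, while its image lies in a small neighborhood of $\sph\times D$. This is impossible. By Corollary \ref{cor}, a generic pair in this open set is injective and unstable.
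\end{enumerate}

\end{document}
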